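\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\A}{{\cal A}}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\begin{titlepage}

\vspace{0.5cm}
\begin{center}
{\Large {\bf Neutral Bound States in 2D QFT}}\\[1mm]
{\Large {\bf beyond the Semiclassical Formula: Masses and Widths}}

\vspace{1cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\begin{abstract}
We determine the weak coupling spectrum of the neutral particles
$B_n$ above a vacuum of a two--dimensional scalar theory with
arbitrary potential. Their mass ratios keep the Sine--Gordon form
$\sin n\xi/\sin\xi$ through third order in the coupling, and we
obtain the first deviation from it, at fourth order, for every $n$.
The parameter $\xi$ is computed at one loop. Contrary to the
semiclassical formula, it is not fixed by the mass of a kink. This
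gives the spectrum above a vacuum from which two different kinks
emerge, as in the Double Sine--Gordon model. It also shows that in
the broken $\phi^4$ theory the first correction to the binding
energies has the opposite sign to the semiclassical prediction. We
further compute the widths of the unstable states. In the $\phi^4$
theory the leading term vanishes, and a one--loop five--particle
amplitude gives
$\Gamma_n\simeq\frac{500\sqrt5}{243}\binom{n+2}{5}\,\xi^7\,m_1$.
\end{abstract}
\end{titlepage}

\section{Introduction}

The mass spectrum is among the first things one would like to know
about a quantum field theory (QFT). In two dimensions it is known
exactly for integrable models, while for the others analytic
information is scarce even at weak coupling. For a scalar field with
degenerate vacua, the standard prediction for the neutral particles
$B_n$ is the semiclassical formula
\begin{equation}\label{semicl}
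m_n\,=\,2M\sin\frac{n\mu}{2M}\;,
\end{equation}
where $M$ is the mass of the kink and $\mu$ that of the small
oscillations. It goes back to Dashen, Hasslacher and Neveu
(DHN)\cite{DHN}. Mussardo, Riva and Sotkov\cite{MRS} extended it to
general potentials by continuing the kink form factor of Goldstone
and Jackiw\cite{GJ} to the crossed channel (see Ref.\cite{riva} for a
review).

Formula (\ref{semicl}) leaves three questions unanswered. The first
arises when two kinks of different mass leave the same vacuum. The
formula then gives two towers of particles, which numerical
data\cite{TW} exclude. Ref.\cite{mussardo} treats some limiting
cases, and the general one is listed as an open problem in
Ref.\cite{riva}. The second question is its accuracy. In the broken
$\phi^4$ theory, the leading binding energy of $B_2$ has been
confirmed from the tree--level amplitude\cite{coser,PST}, and
(\ref{semicl}) with the one--loop kink mass\cite{mussardo} is the
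usual term of comparison for numerical work\cite{RV,BL}. To our
knowledge the next order has not been computed. The third question
concerns the lifetimes of the states with $n\geq3$.
Ref.\cite{mussardo} estimates them from phase space alone. The
tree--level radiation rate of a large lump was found by
Hertzberg\cite{hertzberg}, but the amplitudes which enter it vanish
in the broken $\phi^4$ theory\cite{null}.

In this paper we answer the three questions in the limit of small
coupling at fixed $n$, for any potential. The mass formula which
replaces (\ref{semicl}) is eq.\,(\ref{mass}), with its parameter
given by (\ref{xi}). The widths are given by (\ref{width}),
(\ref{widtheven}) and, for the $\phi^4$ theory, (\ref{phi4width}).
Our approach is to regard $B_n$ as a bound state of $n$ slow mesons.
Several of its ingredients are known. The leading two--meson binding
was studied rigorously in Ref.\cite{DE}, and the non--relativistic
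effective theory is a standard tool\cite{LM,NREFT}. Its bound states
were found by McGuire\cite{mcguire}, and their shift under a
three--body force by Nishida\cite{nishida}. The highest power of $n$
at each order is a classical quantity, accessible to the small
amplitude expansion of Refs.\cite{DHN,fodor}. What we add is the
quantum mass formula at finite $n$, the widths at finite $n$, and the
two one--loop calculations which they require.

The plan of the paper is the following. Section\,\ref{secteff}
sets up the effective Hamiltonian. The masses are derived in
Section\,\ref{sectmass} and the widths in Section\,\ref{sectwidth}.
Section\,\ref{sectex} applies the results to the $\phi^4$ and Double
Sine--Gordon models, and Section\,\ref{sectconcl} contains our
conclusions.

\section{Slow mesons and their bound states}\label{secteff}

This Section collects the two tools needed later: the Hamiltonian of
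slow mesons up to fourth order in the coupling, and the expectation
values of its terms in the bound states.

\subsection{Definitions and integrable examples}

We measure the field from the chosen vacuum and write
\begin{equation}\label{lagr}
{\cal L}\,=\,\frac12(\partial_\nu\phi)^2-\mu^2\Big(\frac12\phi^2
+\sum_{k\geq3}\frac{v_k}{k!}\,\no{\phi^k}\Big)\;,\qquad
v_k=O(g^{k/2-1})\;,
\end{equation}
where $g$ is the small parameter which counts loops. Normal ordering
refers to the mass $\mu$, as in the DHN calculation of the kink mass.
It removes all divergences and all lines which start and end at the
same vertex. The meson $B_1$ has exact mass $m_1$, and we set $m_1=1$
unless otherwise stated. We define $\xi$ by placing at rapidity
$\theta=2i\xi$ the pole of the two--meson $S$--matrix which is
closest to threshold. For $\xi>0$ this pole is the particle $B_2$,
with
\begin{equation}\label{defxi}
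m_2\,=\,2m_1\cos\xi\;.
\end{equation}

Two exact results will be used. The Sine--Gordon (SG) model has
$v_3=v_5=0$, $v_4=-\beta^2$, $v_6=\beta^4$, and\cite{DHN,ZZ}
\begin{equation}\label{SG}
\frac{m_n}{m_1}=\frac{\sin n\xi}{\sin\xi}\;,\qquad
16\,\xi=\frac{\beta^2}{1-\beta^2/8\pi}\;.
\end{equation}
The Bullough--Dodd (BD) model, with potential
$\frac{\mu^2}{6h^2}(e^{2h\phi}+2e^{-h\phi})$, has no particle
production, and its exact $S$--matrix\cite{AFZ} gives
\begin{equation}\label{BD}
(v_3,v_4,v_5,v_6)=(h,\,3h^2,\,5h^3,\,11h^4)\;,\qquad
16\,\xi=-\frac43\,\frac{h^2}{1+h^2/4\pi}\;.
\end{equation}
Eq.\,(\ref{SG}) is an input of our derivation. The BD model is used
only for checks.

\subsection{Effective Hamiltonian}\label{secH}

Mesons with momenta $O(g)$ are described by a complex field $\psi$,
with density $\rho=\psi^*\psi$, once all other modes are integrated
out\cite{LM,NREFT}. Their number cannot change unless fast particles
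are emitted. The effective Hamiltonian is therefore a sum of local
$N$--body terms, whose imaginary parts account for this emission. We
define it in dimensional regularization. Then $\delta(0)=0$, local
field redefinitions have unit Jacobian, and the only scale in the
effective loops is the binding momentum.

Consider an $N$--body term with $d$ space derivatives, where $d$ is
even by parity. Its coefficient is $g^{N-1}$ times a series in $g$,
which starts with the tree graphs with $2N$ legs. Since $\rho$ and
$\partial_x$ are $O(g)$ in a bound state, the term first contributes
to the energy at order $g^{2N-2+d}$. Up to order $g^4$ we thus need
the kinetic energy, the contact term $(N,d)=(2,0)$, and the
tree--level values of the terms $(2,2)$ and $(3,0)$.

To find them, we write $\phi=\phi_1+\chi$ with
$\phi_1=(\psi e^{-it}+\psi^*e^{it})/\sqrt2$. The field $\chi$ contains
the harmonics $e^{-ijt}$ with $j\neq\pm1$, whose propagators are
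$[1-(j+i\partial_t)^2-\partial_x^2]^{-1}$. Eliminating $\chi$ gives
\begin{equation}\label{Leff}
{\cal L}_{\rm eff}\,=\,i\psi^*\partial_t\psi-\frac12|\partial_x\psi|^2
+\frac12|\partial_t\psi|^2-U_4-U_6-\ldots
\end{equation}
At quartic order the source of $\chi$ is $v_3\phi_1^2/2$. Its
components with $j=0$ and $j=2$ are $v_3\rho/2$ and $v_3\psi^2/4$, and
the corresponding propagators are $1+\partial_x^2+\ldots$ and
$-\frac13+\frac49(i\partial_t+\frac14\partial_x^2)+\ldots$. Adding the
direct term $v_4\rho^2/16$, we find
\begin{equation}\label{U4}
U_4=-\kappa\rho^2+\frac{v_3^2}{8}(\partial_x\rho)^2
-\frac{v_3^2}{36}\,\psi^{*2}\Big(i\partial_t+\frac14\partial_x^2\Big)\psi^2\;,
\qquad 16\,\kappa=\frac53v_3^2-v_4+O(g^2)\;.
\end{equation}
We assume throughout that $5v_3^2-3v_4$ does not vanish at order $g$.

The last term of (\ref{U4}) is already of order $g^4$. A field
redefinition therefore allows us to use in it the leading equation of
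motion $i\partial_t\psi=-\frac12\partial_x^2\psi-2\kappa\rho\psi$,
which implies
$(i\partial_t+\frac14\partial_x^2)\psi^2=
-\psi^2(\frac12\partial_x^2\log\psi+4\kappa\rho)$. Hence
\begin{equation}\label{eomuse}
{\rm Re}\int dx\;\psi^{*2}\Big(i\partial_t+\frac14\partial_x^2\Big)\psi^2
\;\longrightarrow\;\int dx\,\Big[\frac12(\partial_x\rho)^2-4\kappa\rho^3\Big]\;.
\end{equation}

At sextic order derivatives can be dropped. Let
$\phi_1=\sqrt{\rho/2}\,(z+z^{-1})$ with $|z|=1$, so that
$\chi=\frac12v_3\rho\,[-1+\frac16(z^2+z^{-2})]$ at lowest order. The
harmonic $j=3$ has source $\frac16(v_4+v_3^2)(\rho/2)^{3/2}$ and
propagator $-\frac18$. Denoting by a bar the average over $z$, we have
\begin{equation*}
U_6=\overline{\frac{v_6}{720}\phi_1^6+\frac{v_5}{24}\phi_1^4\chi
+\frac{v_4}{4}\phi_1^2\chi^2+\frac{v_3}{6}\chi^3}
+\frac{(v_4+v_3^2)^2}{8\cdot36}\Big(\frac\rho2\Big)^3\;\equiv\;w\,\rho^3\;,
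\end{equation*}
and the five terms give, in the same order,
\begin{equation}\label{w}
288\,w\,=\,v_6-7v_3v_5+13v_3^2v_4-7v_3^4+\frac18(v_4+v_3^2)^2\;.
\end{equation}

In the sector with $n$ mesons the result is
\begin{equation}\label{H}
H=n+H_0+H_{\rm rel}+\frac{v_3^2}{9}\int\no{(\partial_x\rho)^2}
+\Big(w+\frac{\kappa v_3^2}{9}\Big)\int\no{\rho^3}+O(g^5)\;,
\end{equation}
\begin{equation*}
H_0=-\frac12\sum_i\partial_i^2-2\kappa\sum_{i<j}\delta(x_i-x_j)\;.
\end{equation*}
Here $\kappa$ includes its loop corrections. The term
$H_{\rm rel}=O(g^4)$ comes from $\frac12|\partial_t\psi|^2$ in
(\ref{Leff}). We only need to know that it depends on the potential
through $\kappa$ alone.

\subsection{Bound state expectation values}

For $\kappa<0$ the operator $H_0$ is positive and the mesons do not
bind. For $\kappa>0$ it has exactly one bound state for each
$n$\cite{mcguire},
\begin{equation}\label{mcg}
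\Psi_n\propto\exp\Big(-\kappa\sum_{i<j}|x_i-x_j|\Big)\;,\qquad
E_n=-\frac{\kappa^2}{6}\,n(n^2-1)\;,
\end{equation}
which we identify with $B_n$. If $y_1,\ldots,y_{n-1}$ are the
distances between consecutive particles, then
$\sum_{i<j}|x_i-x_j|=\sum_jj(n-j)y_j$. In the measure $|\Psi_n|^2$ the
$y_j$ are thus independent exponential variables, with rates
$r_j=2\kappa j(n-j)$. A point where $k$ particles coincide is shared
by $k!$ orderings, so that
\begin{equation*}
C_k\equiv\frac1{k!}\Big\langle\int\no{\rho^k}\Big\rangle
=\frac1{k!}\sum_j r_j\cdots r_{j+k-2}
=(2\kappa)^{k-1}\,\frac{(k-1)!}{k}\binom{n+k-1}{2k-1}\;,
\end{equation*}
where the sum is a Vandermonde convolution. In particular
\begin{equation}\label{Ck}
C_2=\kappa\binom{n+1}{3}\;,\qquad
C_3=\frac83\,\kappa^2\binom{n+2}{5}\;,\qquad
C_4=12\,\kappa^3\binom{n+3}{7}\;.
\end{equation}

The gradient term of (\ref{H}) reduces to the same quantities. Its
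expectation value is proportional to $P''(0)$, where
$P(x)=\langle\sum_{i<j}\delta(x_i-x_j-x)\rangle$. Let us place a pair
at $X\pm x/2$. The sum of its distances from a third particle at $x_k$
is $\max(2|X-x_k|,|x|)$. This exceeds its value at $x=0$ only when
$|X-x_k|<|x|/2$, and the integral of the excess over $x_k$ is $x^2/2$.
Since each triple contains three pairs, (\ref{mcg}) gives
\begin{equation*}
P(x)\,=\,e^{-2\kappa|x|}\left[\,C_2-3\kappa\,C_3\,x^2+O(|x|^3)\,\right]\;.
\end{equation*}
The cusp contributes to $P''(0)$ a multiple of $\delta(0)\,C_2$, which
vanishes in our regularization (in any other it renormalizes
$\kappa$). Therefore
\begin{equation}\label{grad}
\Big\langle\int\no{(\partial_x\rho)^2}\Big\rangle\,=\,-2P''(0)
\,=\,-8\kappa^2C_2+12\,\kappa\,C_3\;.
\end{equation}

\section{Mass spectrum}\label{sectmass}

We now derive the masses in two steps. We first express all of them
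in terms of $m_1$ and $\xi$, and then compute $\xi$ from the
potential.

\subsection{Mass formula}

Let $\kappa>0$, and let us compare the theory (\ref{lagr}) with the SG
model which has the same $m_1$ and $m_2$. In both theories
$m_2=2-\kappa^2+O(g^4)$, so the two values of $\kappa$ differ by
$\delta\kappa=O(g^3)$. The two terms $H_{\rm rel}$ then agree up to
$O(g^6)$. For the SG model, (\ref{w}) gives $w=\beta^4/256=\kappa^2$
at leading order. Hence
\begin{equation*}
H-H_{SG}=-\delta\kappa\int\no{\rho^2}
+\frac{v_3^2}{9}\int\no{(\partial_x\rho)^2}
+\Big(w-\kappa^2+\frac{\kappa v_3^2}{9}\Big)\int\no{\rho^3}+O(g^5)\;.
\end{equation*}
This difference is $O(g^4)$, while the bound state at rest is
separated from the continuum of $H_0$ by a gap of order $g^2$. First
order perturbation theory is thus sufficient, and (\ref{grad}) yields
\begin{equation*}
m_n-m_n^{SG}=-\Big(2\,\delta\kappa+\frac89\kappa^2v_3^2\Big)C_2
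+6\Big(w-\kappa^2+\frac{\kappa v_3^2}{3}\Big)C_3+O(g^5)\;.
\end{equation*}
For $n=2$ both the left hand side and $C_3$ vanish. The coefficient of
$C_2$, which does not depend on $n$, is therefore zero to this order.
For the coefficient of $C_3$, eqs.\,(\ref{U4}) and (\ref{w}) give
\begin{equation*}
288\Big(w-\kappa^2+\frac{\kappa v_3^2}{3}\Big)
=288\,w-\frac98\Big(\frac53v_3^2-v_4\Big)^2
+6v_3^2\Big(\frac53v_3^2-v_4\Big)\;\equiv\;W\;,
\end{equation*}
that is
\begin{equation}\label{W}
W\,=\,v_6-7\,v_3v_5-v_4^2+11\,v_3^2v_4\;.
\end{equation}
Using (\ref{SG}), (\ref{Ck}) and $\kappa=\xi+O(g^3)$, we arrive at the
mass formula
\begin{equation}\label{mass}
\boxed{\;\frac{m_n}{m_1}\,=\,\frac{\sin n\xi}{\sin\xi}
+\frac{W\xi^2}{18}\binom{n+2}{5}+O(g^5)\;}
\end{equation}
For an unstable state, $m_n$ is the real part of the pole position.
Since $W\xi^2=O(g^4)$, the sine law holds through third order for
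every potential.

As a check, the bootstrap of a purely elastic theory produces the
sine law exactly, so $W$ should vanish for the BD couplings (with
imaginary $h$, so that $\kappa>0$). Indeed (\ref{BD}) gives
$W=(11-35-9+33)\,h^4=0$. This is a cancellation between the gradient
and three--body terms, neither of which vanishes separately.

\subsection{The two--meson pole at one loop}\label{secxi}

We write $S=1+iT/(4m_1^2\sinh\theta)$, where $T$ is the amplitude at
$t=0$, $u=4m_1^2-s$. The box graphs need not be computed, because $T$
is fixed by unitarity, by its residue at $s=m_1^2$ and by its value at
infinity.

Here and in Section\,\ref{secloop} we use the reduction rule of
Ref.\cite{KT}. In two dimensions, a one--loop integral of a product of
scalar propagators is a sum over all pairs of them. Each pair
contributes its bubble integral, multiplied by the product of the
remaining propagators averaged over the two complex loop momenta which
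put the pair on shell.

Let us temporarily set $\mu=1$. The bubble, and the triangle with two
legs on shell, are
\begin{equation*}
\Pi(s)=\frac1{4\pi}\int_0^1\frac{dx}{1-sx(1-x)}\;,\qquad
\Delta(s)=\frac1{4\pi}\int_{x_i\geq0}
\frac{d^3x\;\delta(1-x_1-x_2-x_3)}{(1-x_1x_2-x_1x_3-s\,x_2x_3)^2}\;.
\end{equation*}
We need the values
\begin{equation*}
\Pi_0\equiv\Pi(0)=\frac1{4\pi}\;,\qquad
\Pi_1\equiv\Pi(1)=\frac1{6\sqrt3}\;,\qquad
\Pi'(1)=\frac{2\Pi_0-\Pi_1}{3}\;,
\end{equation*}
\begin{equation*}
\Delta(0)=\frac{\Pi_0+\Pi_1}{3}\;,\qquad \Delta(1)=\frac34\,\Pi_1\;.
\end{equation*}
The first four are elementary integrals. The last follows from the
reduction rule, since on each of the three cuts the third propagator
takes the values $1$ and $-\frac12$. The irreducible vertices are
\begin{align*}
\Lambda_2(s)&=1-s-\tfrac12v_3^2\,\Pi(s)\;,\\
\Lambda_3(s)&=v_3-\tfrac12v_3v_4\,[\,2\Pi_1+\Pi(s)\,]+v_3^3\,\Delta(s)\;,\\
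\Lambda_4&=v_4-2v_3v_5\Pi_1+\sum_{x=s,t,u}
\left[\,2v_3^2v_4\,\Delta(x)-\tfrac12v_4^2\,\Pi(x)\right]+\text{boxes}\;.
\end{align*}
From $\Lambda_2$ we read the mass and the residue of the propagator,
\begin{equation}\label{mZ}
\frac{m_1^2}{\mu^2}=1-\frac{v_3^2}{2}\,\Pi_1\;,\qquad
Z=1-\frac{v_3^2}{6}\,(2\Pi_0-\Pi_1)\;,
\end{equation}
and the amplitude is
$T=Z^2[-\Lambda_4+\sum_x\Lambda_3(x)^2/\Lambda_2(x)]$. All graphs which
depend on $s$, the boxes included, vanish as $s\to\infty$. In units of
$m_1$, the residue $\gamma$ and the value at infinity $\tau$ are
therefore, up to $O(g^3)$,
\begin{align}
\gamma&=\frac{Z^3\Lambda_3(1)^2}{m_1^4}
=v_3^2\left[\,1-3v_4\Pi_1+v_3^2(3\Pi_1-\Pi_0)\,\right]\;,\label{gamma}\\
\tau&=\frac{Z^2}{m_1^2}\Big[-v_4+2v_3v_5\Pi_1+\frac{v_4^2}{2}\Pi_0
-2v_3^2v_4\Delta(0)+\frac{\Lambda_3(0)^2}{\Lambda_2(0)}\Big]\nonumber\\
&=v_3^2-v_4+\frac{\Pi_0}{2}(v_3^2-v_4)^2
+\frac{\Pi_1}{2}\left(4v_3v_5-7v_3^2v_4+3v_3^4\right)\;.\label{tau}
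\end{align}

We now return to $m_1=1$ and define
\begin{equation*}
T_0(s)=\tau+\frac{\gamma}{1-s}+\frac{\gamma}{1-u}=\tau+\frac{2\gamma}{y}\;,
\qquad y=(s-1)(s-3)=3-s(4-s)\;.
\end{equation*}
The Feynman denominators of the one--loop graphs are linear in $s$ and
positive for $0<s<4$. The only singularities of $T$ at this order are
thus the simple poles at $s=1,3$ and the cuts $s\geq4$, $s\leq0$. On
the cuts, unitarity and crossing give the same discontinuity as that
of $T_0^2/(4\sqrt{s(4-s)})$. It follows that
\begin{equation}\label{T1}
T=T_0+\frac{T_0^2}{4\sqrt{3-y}}-Q+O(g^3)\;,\qquad
Q=\frac1{\sqrt3}\left[\frac{\gamma^2}{y^2}
+\frac{\gamma\tau+\gamma^2/6}{y}\right]\;,
\end{equation}
where $Q$ is the principal part of the second term at $y=0$. Indeed,
the difference of the two sides has neither cuts nor poles, and it
vanishes at infinity.

By elastic unitarity $T^{-1}=K^{-1}-1/(4\sqrt{s(4-s)})$, where $K$ is
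analytic at $s=4$ order by order in $g$. Eq.\,(\ref{T1}) says that
$K=T_0-Q+O(g^3)$. At the pole $s=4\cos^2\xi$ we have $K=8\sin2\xi$,
and since $4-s=O(g^2)$ we may evaluate $K$ at $y=3$:
\begin{equation*}
16\,\xi\,=\,\tau+\frac23\gamma-\Pi_1(\gamma^2+2\gamma\tau)+O(g^3)\;.
\end{equation*}
Inserting (\ref{gamma}) and (\ref{tau}), we obtain
\begin{equation}\label{xi}
\boxed{\;16\,\xi=\frac53v_3^2-v_4
+\frac{3v_4^2-6v_3^2v_4-v_3^4}{24\pi}
+\frac{4v_3v_5-7v_3^2v_4+v_3^4}{12\sqrt3}+O(g^3)\;}
\end{equation}
For the SG model this is $\beta^2+\beta^4/8\pi$, in agreement with
(\ref{SG}). For the BD model the term with $\sqrt3$ cancels, and the
rest is $-\frac43h^2+h^4/3\pi$, in agreement with (\ref{BD}).

For an even potential one can go one order further. The $O(g^3)$ term
of $\xi$ is then a combination of $v_4^3$ and $v_4v_6$. The second
monomial comes only from the four graphs in which the two vertices are
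joined by three lines. Each has symmetry factor $\frac16$ and contains
the on--shell integral
$(2\pi)^{-2}\int_0^\infty x\,I_0(x)K_0(x)^3dx=\frac1{64}$\cite{BBBG},
so that together they add $v_4v_6/96$ to $K$. The coefficient of
$v_4^3$ is then fixed by (\ref{SG}):
\begin{equation}\label{xieven}
16\,\xi=-\frac{v_4}{1+v_4/8\pi}+\frac{v_4(v_6-v_4^2)}{96}+O(g^4)
\qquad\text{(even potential)}\;.
\end{equation}

\section{Decay widths}\label{sectwidth}

A state $B_n$ decays when some of its constituents annihilate into a
smaller number of fast mesons. In this Section we express the total
width through threshold amplitudes, and we evaluate these first at
tree level and then at one loop. Amplitudes $\A_N$ are normalized so
that the contact vertex contributes $v_N$.

\subsection{Annihilation at threshold}

An annihilation $k\to l$ contributes to the width at order
$|\A_{k+l}|^2C_k=O(g^{2k+l-3})$. The process $3\to2$ thus enters at
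order $g^5$, the process $4\to2$ at order $g^7$, and all the others at
order $g^8$ or higher.

A local $k\to k$ amplitude $\A_{2k}$ corresponds to the term
$2^{-k}(k!)^{-2}\A_{2k}\int\no{\rho^k}$ in $H$. By unitarity, its cut
through two fast mesons is
${\rm Im}\,\A_{2k}=-\frac12|\A_{k\to2}|^2\,{\rm Im}\,\Pi(k^2)$, where
${\rm Im}\,\Pi(s)=1/(2\sqrt{s(s-4)})$. The corresponding contribution
to $\Gamma_n=-2\,{\rm Im}\langle H\rangle$ is
\begin{equation}\label{golden}
\Gamma_n^{(k)}\,=\,\frac{|\A_{k\to2}|^2\;C_k}{2^{k+1}\,k!\;k\sqrt{k^2-4}}\;.
\end{equation}
It includes the sum over the final states of the $n-k$ spectators.

Let us take all momenta as incoming and set $G_{ij}=1/(1-s_{ij})$,
with $s_{ij}=(p_i+p_j)^2$. The tree amplitude with five legs is
\begin{equation}\label{A5}
\A_5=v_5-v_3v_4\sum G_{ij}+v_3^3\sum G_{ij}G_{kl}\;,
\end{equation}
where the sums run over the 10 pairs and the 15 choices of two
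disjoint pairs. At threshold, legs $1,2,3$ are at rest, and legs $4,5$
leave with rapidities $\pm\theta$, where $\cosh\theta=\frac32$. Then
$G_{12}=-\frac13$, $G_{14}=\frac12$ and $G_{45}=-\frac18$, with
multiplicities $3$, $6$ and $1$. The second sum consists of
$G_{12}G_{45}$, $G_{12}G_{34}$ and $G_{14}G_{25}$, with multiplicities
$3$, $6$ and $6$. Eqs.\,(\ref{Ck}) and (\ref{golden}) now give
\begin{equation}\label{width}
\frac{\Gamma_n}{m_1}=\frac{\A_{3\to2}^2\;\xi^2}{108\sqrt5}\binom{n+2}{5}
+O(g^6)\;,\qquad
\A_{3\to2}=v_5-\frac{15}{8}v_3v_4+\frac58v_3^3\;.
\end{equation}
For a quintic vertex, the emitted power
$3\Gamma_n=v_5^2\,\langle\int\no{\rho^3}\rangle/(576\sqrt5)$ agrees at
large $n$ with the semiclassical result of
Ref.\cite{hertzberg}\footnote{Ref.\cite{evslin} argues that the
radiation of Ref.\cite{hertzberg} is a transient due to the choice of
the initial state. The widths considered here are imaginary parts of
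pole positions at fixed $n$, and involve no such choice.}.

The trees with six legs can be organized by the 10 splittings
$(ijk|lmn)$ into two triples and the 15 splittings $(ij|kl|mn)$ into
three pairs. To the former we attach
$G=1/(4-s_{ij}-s_{jk}-s_{ik})$, $L=G_{ij}+G_{jk}+G_{ik}$ and
$R=G_{lm}+G_{mn}+G_{ln}$. To the latter we attach the elementary
symmetric polynomials $e_2,e_3$ of $(G_{ij},G_{kl},G_{mn})$. Then
\begin{equation}\label{A6}
\A_6=v_6-v_3v_5\sum G_{ij}
-\sum_{\rm triples}G\,(v_4-v_3^2L)(v_4-v_3^2R)
+\sum_{\rm pairs}\left(v_3^2v_4\,e_2-v_3^4\,e_3\right)\;.
\end{equation}
At the $4\to2$ threshold, $(G;L,R)$ equals $(-\frac18;-1,\frac35)$ four
times and $(\frac14;\frac13,\frac13)$ six times. The splittings into
pairs give $(-\frac13,-\frac13,-\frac1{15})$ three times and
$(\frac13,\frac13,-\frac13)$ twelve times. Hence
\begin{equation}\label{A42}
\A_{4\to2}=v_6-\frac35v_3v_5-v_4^2+\frac13v_3^2v_4\;.
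\end{equation}
Both $\A_{3\to2}$ and $\A_{4\to2}$ vanish in the SG and BD models, as
they must.

For an even potential the process $3\to2$ is forbidden and
$\A_{4\to2}=W$. The particle $B_3$ is then stable, since it is odd and
lighter than $m_1+m_2$, and the higher states have
\begin{equation}\label{widtheven}
\frac{\Gamma_n}{m_1}=\frac{W^2\xi^3}{512\sqrt3}\binom{n+3}{7}+O(g^8)
\qquad\text{(even potential)}\;.
\end{equation}

\subsection{The annihilation amplitude at one loop}\label{secloop}

Suppose now that the tree amplitude $\A_{3\to2}$ vanishes, although no
symmetry forbids the process. For small relative momenta $q$ of the
three mesons, Lorentz invariance and Bose symmetry imply
$\A_5=O(g^{3/2}q^2)$, which is $O(g^{7/2})$ in a bound state. The
leading annihilation vertex is then the one--loop amplitude at
threshold, of order $g^{5/2}$.

We apply the reduction rule of Section\,\ref{secxi} at generic
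momenta. A cut separates either two legs or one leg from the others.
In the first case, two--dimensional kinematics forces the cut momenta
to be those of the two legs, so the cut is proportional to $\A_5$
itself. In the second case leg $i$, of rapidity $\theta_i$, splits at
a cubic vertex into two on--shell lines $a,b$ of rapidities
$\theta_i\pm i\pi/3$. On the other side of the cut stands the tree
amplitude (\ref{A6}), without the graphs in which $a$ and $b$ join
again at a cubic vertex, since these are corrections to the external
leg. We call it $\hat\A_6^{(i)}$; it is obtained by setting $G_{ab}=0$.

The external leg corrections produce the factor $Z^{5/2}$ and the
shift $\mu^2=1+\frac12v_3^2\Pi_1$ of (\ref{mZ}). This shift affects
both the vertices $\mu^2v_k$ and the propagators $1/(\mu^2-s_{ij})$ of
the tree amplitude. Altogether, the one--loop term is
\begin{equation}\label{A51}
\A_5^{(1)}=\A_5\Big[\frac52(Z-1)+\frac12\sum_{i<j}T_0(s_{ij})\,\Pi(s_{ij})\Big]
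-\frac{v_3\Pi_1}{2}\,Y\;,\qquad
Y=\sum_{i=1}^5\hat\A_6^{(i)}-v_3\frac{\partial\A_5}{\partial\mu^2}\;.
\end{equation}
When the relative momenta are scaled to zero, $\Pi(s_{ij})$ grows at
most as $1/q$ while $\A_5=O(q^2)$. The first term thus disappears at
threshold\footnote{Its non--analytic part is the rescattering of the
slow mesons, which the effective theory includes in the wave
function.}, and only $Y$ has to be evaluated.

Let $\omega=(1+i\sqrt{15})/2$, so that $\omega+\bar\omega=1$ and
$\omega\bar\omega=4$. In the lists below, the first row gives
$(G;L,R)$ and the second gives $(G_{ij},G_{kl},G_{mn})$, each with its
multiplicity. An asterisk means that the complex conjugate entry also
occurs, with the same multiplicity.

If the incoming leg $3$ splits, the new propagators are
$G_{1a}=G_{1b}=-\frac12$, $G_{4a}=G_{5b}=\frac\omega4$ and
$G_{4b}=G_{5a}=\frac{\bar\omega}4$. The splittings are
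\begin{gather*}
2\big({-\tfrac13};-1,\tfrac78\big)\,,\quad
2\big(\tfrac12;\tfrac14,\tfrac23\big)\,,\quad
2\big({-\tfrac16};-\tfrac43,\tfrac18\big)\,,\quad
2\big(\tfrac{1+\omega}6;\tfrac\omega4,\tfrac\omega4\big)^*\;;\\
1\big(0,-\tfrac13,-\tfrac18\big)\,,\quad
2\big(0,\tfrac12,\tfrac12\big)\,,\quad
2\big({-\tfrac12},-\tfrac12,-\tfrac18\big)\,,\quad
1\big(\tfrac\omega4,\tfrac\omega4,-\tfrac13\big)^*,\quad
4\big({-\tfrac12},\tfrac\omega4,\tfrac12\big)^*\;.
\end{gather*}
If the outgoing leg $5$ splits, the new propagators are
$G_{1a}=\frac\omega4$, $G_{4a}=-\frac{1+\omega}{18}$, and their
conjugates for $b$. The splittings are
\begin{gather*}
1\big({-\tfrac18};-1,-\tfrac16\big)\,,\quad
3\big(\tfrac12;\tfrac23,\tfrac14\big)\,,\quad
3\big({-\tfrac{\bar\omega}8};\tfrac\omega2-\tfrac13,
\tfrac49+\tfrac{7\bar\omega}{36}\big)^*\;;\\
3\big(0,-\tfrac13,\tfrac12\big)\,,\quad
6\big(\tfrac\omega4,\tfrac{\bar\omega}4,\tfrac12\big)\,,\quad
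3\big({-\tfrac{1+\omega}{18}},\tfrac{\bar\omega}4,-\tfrac13\big)^*\;.
\end{gather*}
No propagator is singular, so $Y$ is analytic at threshold. The sums
which appear in (\ref{A6}) are
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|cccccc}
 & $\sum G_{ij}$ & $\sum G$ & $\sum G(L+R)$ & $\sum GLR$ & $\sum e_2$ & $\sum e_3$\\
\hline
incoming leg & $\frac1{24}$ & $1$ & $\frac{29}{72}$ & $\frac{31}{72}$ & $-\frac{21}{16}$ & $-\frac16$\\
outgoing leg & $\frac{13}{12}$ & $1$ & $\frac{47}{96}$ & $-\frac{67}{96}$ & $\frac{31}{24}$ & $\frac78$
\end{tabular}
\end{center}
Adding three times the first row and twice the second, we find
\begin{equation*}
\sum_i\hat\A_6^{(i)}=5(v_6-v_4^2)-\frac{55}{24}v_3v_5
+\frac56v_3^2v_4-\frac{55}{48}v_3^4\;.
\end{equation*}
From (\ref{A5}) we have moreover
\begin{align*}
\frac{\partial\A_5}{\partial\mu^2}&=v_5-v_3v_4\sum G_{ij}(2-G_{ij})
+v_3^3\sum G_{ij}G_{kl}(3-G_{ij}-G_{kl})\\
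&=v_5-\frac{365}{192}v_3v_4+\frac{115}{192}v_3^3\;.
\end{align*}
Therefore, whenever the tree amplitude vanishes at threshold,
\begin{equation}\label{A32loop}
\A_{3\to2}=-\frac{v_3}{12\sqrt3}\left[\,5(v_6-v_4^2)-\frac{79}{24}v_3v_5
+\frac{175}{64}v_3^2v_4-\frac{335}{192}v_3^4\,\right]+O(g^{7/2})\;.
\end{equation}
The BD model tests this calculation, since it has no production at one
loop either (see Ref.\cite{polvara} for an analysis of such
cancellations by cutting methods). With the couplings (\ref{BD}) the
bracket is indeed $(1920-3160+1575-335)\,h^4/192=0$.

\section{Non--integrable examples}\label{sectex}

We can now reconsider the two non--integrable theories discussed in
Ref.\cite{riva}, and compare their spectra with (\ref{semicl}).

\subsection{Broken $\phi^4$ theory}

For $V=\frac\lambda4\phi^4-\frac{m^2}2\phi^2$, expanded around either
minimum, we have
\begin{equation*}
\mu^2=2m^2\;,\qquad v_4=4\epsilon\;,\qquad v_3^2=12\,\epsilon\;,\qquad
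\epsilon\equiv\frac{3\lambda}{4m^2}\;,
\end{equation*}
and $W=512\,\epsilon^2$. Eqs.\,(\ref{xi}) and (\ref{mass}) become
\begin{equation}\label{phi4xi}
\xi=\epsilon-\Big(\frac1\pi+\frac1{\sqrt3}\Big)\epsilon^2+O(\epsilon^3)\;,\qquad
\frac{m_n}{m_1}=\frac{\sin n\xi}{\sin\xi}
+\frac{256}{9}\binom{n+2}{5}\xi^4+O(\xi^5)\;.
\end{equation}
In particular, the ratio of the two stable masses is
\begin{equation}\label{phi4m2}
\frac{m_2}{m_1}=2-\epsilon^2
+2\Big(\frac1\pi+\frac1{\sqrt3}\Big)\epsilon^3+O(\epsilon^4)\;.
\end{equation}

The semiclassical formula corresponds instead to $\xi=\mu/2M$. With
the one--loop kink mass\cite{DHN}
$M=\mu\,(\frac1{2\epsilon}-\frac3{2\pi}+\frac1{4\sqrt3})$, this is
\begin{equation*}
\frac{\mu}{2M}=\epsilon+\Big(\frac3\pi-\frac1{2\sqrt3}\Big)\epsilon^2+\ldots
\end{equation*}
The leading terms agree, but the next coefficient is about $+0.67$,
while the correct one is about $-0.90$. The alternative prescription
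$\sin\xi=m_1/2M$, which uses the physical mass (\ref{mZ}), gives
$\frac3\pi-\frac1{\sqrt3}\simeq+0.38$ and has the wrong sign as well.

Since $v_3^2=3v_4$, the tree amplitudes in (\ref{width}) and
(\ref{A42}) both vanish. This is the known nullification of threshold
amplitudes\cite{null}. The only contribution to the width at order
$g^7$ then comes from (\ref{A32loop}), where the bracket equals
$-\frac{25}2v_4^2$. Thus
\begin{equation*}
\A_{3\to2}\simeq\frac{25}{24\sqrt3}\,v_3v_4^2\;,\qquad
\A_{3\to2}^2\simeq\frac{10^4}{9}\,\epsilon^5\;,
\end{equation*}
and (\ref{golden}) gives
\begin{equation}\label{phi4width}
\boxed{\;\frac{\Gamma_n}{m_1}=\frac{500\sqrt5}{243}\binom{n+2}{5}
\Big(\frac{3\lambda}{4m^2}\Big)^7\left[\,1+O(\lambda/m^2)\,\right]\;}
\end{equation}
All the states with $n\geq3$ are therefore unstable, as anticipated in
Ref.\cite{mussardo}. Their widths, however, are smaller than for a
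generic asymmetric well by two powers of the coupling.

\subsection{Double Sine--Gordon model}

Let us next consider
\begin{equation*}
V(\phi)=\frac{m^2}{\beta^2}(1-\cos\beta\phi)
+\frac{\lambda}{\beta^2}\cos\Big(\frac\beta2\phi+\frac\pi2\Big)+const
=\frac{2m^2}{\beta^2}\Big(\sin\frac{\beta\phi}2-\sigma\Big)^2\;,\qquad
\sigma=\frac{\lambda}{4m^2}\;,
\end{equation*}
normal ordered as in (\ref{lagr}), with $g=\beta^2$ and $\sigma$
fixed. For $0<\sigma<1$ we set $\sigma=\sin\alpha$ and
$\eta=\tan\alpha$. Each vacuum has $\mu=m\cos\alpha$, and it is the end
point of a large and a small kink, with classical masses
\begin{equation*}
M_\pm=\int d\phi\,\sqrt{2V}=\frac{8\mu}{\beta^2}
\left[1+\eta\Big(\alpha\pm\frac\pi2\Big)\right]\;.
\end{equation*}
Expanding around $\beta\phi=2\alpha$, and setting $b=\beta/2$, we find
\begin{equation*}
v_3=-3\eta\,b\;,\qquad v_4=(3\eta^2-4)\,b^2\;,\qquad
v_5=15\eta\,b^3\;,\qquad v_6=(16-15\eta^2)\,b^4\;.
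\end{equation*}
It follows that $W=\frac92\beta^4\eta^2(4\eta^2-1)$ and
$\A_{3\to2}=-\frac{15}{16}\beta^3\eta$. Above each vacuum there is a
single tower of neutral states, with
\begin{align}
\xi&=\frac{\beta^2}{16}(1+3\eta^2)+\Big(\frac{\beta^2}{16}\Big)^2
\left[\frac{2+6\eta^2-9\eta^4}{\pi}+\sqrt3\,\eta^2(2-3\eta^2)\right]+O(\beta^6)\;,
\label{dsgxi}\\
\frac{m_n}{m_1}&=\frac{\sin n\xi}{\sin\xi}
+\frac14\,\beta^4\eta^2(4\eta^2-1)\,\xi^2\binom{n+2}{5}+O(\beta^{10})\;,\\
\frac{\Gamma_n}{m_1}&=\frac{5\sqrt5}{3072}\,\beta^6\eta^2\,\xi^2\binom{n+2}{5}
+O(\beta^{12})\;.
\end{align}

These expressions hold for any ratio of the two kink masses. They are
even in $\lambda$, which agrees with the absence of a linear mass
shift found in Ref.\cite{TW}. The two semiclassical values
$\mu/2M_\pm$ contain instead terms linear in $\lambda$, so both miss
the binding energies already at leading order. The small kink gives
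the right leading term in the limit $\eta\to\infty$, where
$\mu/2M_-\simeq3\beta^2\eta^2/16$ and the potential reduces to that of
the $\phi^4$ theory.

For $\sigma>1$ the well is symmetric, with
$v_4=b^2(4-\sigma)/(\sigma-1)$. In the range $4m^2<\lambda<16m^2$ we
then have $\kappa<0$. The theory still has heavy kinks, but the weakly
bound states with $n\geq2$ predicted by (\ref{semicl}) do not exist.

\subsection{Range of validity}

Our results are asymptotic expansions for $g\to0$ at fixed $n$. They
are derived within perturbative QFT, and we do not claim rigorous
bounds on the remainders. They require $n\xi\ll1$, and so do not
describe states close to the kink--antikink threshold.

For an asymmetric well we have computed $\xi$ through order $g^2$.
The ratios $m_n/m_1$ are therefore explicit functions of the couplings
through order $g^3$, while at order $g^4$ eq.\,(\ref{mass}) gives $m_n$
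in terms of $m_1$, $m_2$ and $W$. For an even potential,
(\ref{xieven}) makes this order explicit too.

\section{Conclusions}\label{sectconcl}

We have obtained the masses and widths of the weakly bound neutral
states of a two--dimensional scalar theory with a general potential.
To the order considered they depend only on the first six derivatives
of the potential at the vacuum, and not on the masses of the kinks.
For this reason, a vacuum with two different kinks needs no special
treatment. The widths of an asymmetric well are in the universal
ratios $\Gamma_3:\Gamma_4:\Gamma_5=1:6:21$, both in the generic case
and in the $\phi^4$ theory.

Two problems seem natural to address next. One is the two--loop term
of $\xi$ for an asymmetric well, which would complete the fourth order
of the $\phi^4$ spectrum. The other is a numerical test of
(\ref{phi4m2}) and (\ref{dsgxi}), for which the methods of
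Refs.\cite{TW,PST,RV,BL} appear well suited.

\end{document}
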